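\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\widehat{\mathcal{M}}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
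\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\wt}{wt}

\title{Exact point counts for varieties of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a property of tensors, or of polynomials of bounded degree, over a finite field of characteristic $p$, and suppose it is preserved by linear substitutions. We prove that the number of objects in dimension $n$ with this property is, for all large $n$, exactly a finite sum $\sum c_i p^{h_i(n)}$, where the $c_i$ are rational numbers and the $h_i$ are polynomials. The same holds for all first-order properties, and uniformly in families. This gives exact formulas for the number of tuples of forms with a given Betti table, and for the cumulative weight distribution of Reed--Muller codes of any fixed order at any relative weight outside $\bZ[1/p]$. We also prove the corresponding formula for the class of an arbitrary $\GL$-variety in the completed Grothendieck ring of varieties.
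\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Let $K$ be a finite field with $q$ elements and characteristic $p$. We study the following objects; details are in \S \ref{s:bg}.
\begin{itemize}
\item A \emph{polynomial functor} $P$ assigns a space of tensors $P(V)$ to each finite dimensional $K$-vector space $V$. Examples are $V^{\otimes d}$, the space $\Sym^d(V)^{\oplus r}$ of $r$-tuples of forms, and the space of polynomial functions of degree $\le d$ on $V^*$.
\item A \emph{class} $X$ in $P$ is a collection of subsets $X(V) \subset P(V)$ such that every linear map $V \to W$ carries $X(V)$ into $X(W)$. A bound on rank, border rank, slice rank, partition rank, analytic rank or strength defines a class.
\item An \emph{exponential polynomial} is a function of the form
\begin{displaymath}
n \mapsto c_1 p^{h_1(n)} + \cdots + c_s p^{h_s(n)},
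\end{displaymath}
where $c_i \in \bQ$ and the $h_i$ are integer-valued polynomials, of any degree. These functions form a ring $\cE$.
\end{itemize}
The basic example of a class is given by the matrices of rank $\le r$. The number of $n \times n$ matrices of rank exactly $r$ is $\prod_{i<r} (q^n-q^i)^2/(q^r-q^i)$, which is an exponential polynomial. One finds this formula by observing that these matrices form a single orbit. Nothing similar is available for the tensors of partition rank $\le r$, say: the number of orbits is unbounded, and the number of decompositions varies from one tensor to another. Our main theorem states that an exact formula exists nonetheless.

\begin{theorem} \label{mainthm}
For every class $X$ there is an exponential polynomial $e$ such that $|X(K^n)|=e(n)$ for all sufficiently large $n$.
\end{theorem}

There is no hypothesis on $p$, $q$ or the degree of $P$. In particular, a non-empty class has $c p^{h(n)} (1+O(p^{-n}))$ members in dimension $n$, for a positive rational number $c$ and a polynomial $h$.

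We prove a stronger statement, which allows parameters. A \emph{constructible function} on a class $X$ is a family of functions $X(V) \to \bQ$ that, for $\dim V \gg 0$, has the form $\sum_{j=1}^s e_j(\dim V) \, 1_{X_j}$, with $e_j \in \cE$ and the $X_j$ subclasses of $X$. If $\psi \colon Y \to X$ is a morphism of classes and $\varphi$ is a function on $Y$, we put $(\psi_* \varphi)(x) = \sum_{\psi(y)=x} \varphi(y)$.

\begin{theorem} \label{mainthm2}
If $\varphi$ is a constructible function on $Y$ then $\psi_* \varphi$ is a constructible function on $X$.
\end{theorem}

For example, fix $d$ and $r$. The number of ways to write a form $f$ of degree $d$ in $n$ variables as $\sum_{i=1}^r g_i h_i$, with $g_i$ and $h_i$ forms of given degrees, is one of finitely many exponential polynomials in $n$. Which one applies is decided by testing $f$ for membership in finitely many classes.

We briefly describe the argument for Theorem~\ref{mainthm}. Given $a \in X(A)$, let $X_a(V)$ be the set of elements of $X(A \oplus V)$ that restrict to $a$. One can choose $a$ so that $X_a$ is an iterated torsor under polynomial functors, and then its size is known. By itself this says little about the size of $X$, since the number of copies of $a$ in an element of $X$ varies in a complicated way. We therefore use the map $\alpha \colon X_a(V) \to X(V)$ that discards $A$. The key point (Lemma~\ref{lem:key}) is that $\alpha$ has exactly the same number of preimages over every $x$ that contains a copy of $a$, and that this number is a unit of $\cE$. Indeed, a preimage contains two copies of $a$, and we count preimages by exchanging their roles. The elements that do not contain $a$, and their preimages, form simpler classes, which are handled by induction.

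\subsection{Applications}

By the theorem of Ananyan and Hochster \cite{AH} (see also \cite{ESS}), ideals generated by forms of given degrees have only finitely many Betti tables, regardless of the number of variables. We determine the shape of the frequency with which each table occurs.

\begin{theorem} \label{thm:betti}
Fix positive integers $d_1, \ldots, d_r$ and a Betti table $\beta$. For $n \gg 0$, the number of tuples of forms of degrees $d_1, \ldots, d_r$ in $K[x_1, \ldots, x_n]$ generating an ideal with Betti table $\beta$ is an exponential polynomial in $n$.
\end{theorem}

The same is then true of the number of regular sequences, and of the number of tuples with a given Hilbert series, projective dimension or regularity.

Our second application is to coding theory. The Reed--Muller code of order $d$ consists of the polynomial functions $f \colon K^n \to K$ of degree $\le d$. The relative weight $\wt(f)$ is the proportion of points at which $f$ is non-zero.

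\begin{theorem} \label{thm:rm}
Fix $d$ and a real number $w \notin \bZ[1/p]$. For $n \gg 0$, the number of polynomial functions $f \colon K^n \to K$ of degree $\le d$ with $\wt(f) \le w$ is an exponential polynomial in $n$.
\end{theorem}

This includes the binary codes. For these, exact formulas are classical when $d=2$ \cite{SB}, and for general $d$ at weights below $2.5$ times the minimum weight \cite{KT, KTA}. For fixed $d$ and general $w<1/2$, Kaufman, Lovett and Porat \cite{KLP} determined the logarithm of the count up to a constant factor. Unlike the classical formulas, ours is not explicit: the theorem gives its form, but not its coefficients.

\subsection{Additional results in characteristic zero}

The key lemma has a geometric counterpart. Let $k$ be an algebraically closed field of characteristic~0. A $\GL$-variety $X$ over $k$, in the sense of \cite{BDES1}, has associated finite dimensional varieties $X(k^n)$. Let $\cM$ be the completed Grothendieck ring of $k$-varieties, and let $\bL$ be the class of the affine line.

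\begin{theorem} \label{thm:motivic}
For every $\GL$-variety $X$ there are $c_1, \ldots, c_s \in \cM$ and integer-valued polynomials $h_1, \ldots, h_s$ such that $[X(k^n)] = \sum_{i=1}^s c_i \bL^{h_i(n)}$ for $n \gg 0$.
\end{theorem}

Over $\bC$, this gives a closed formula for the Hodge--Deligne polynomials of the varieties $X(\bC^n)$ (Corollary~\ref{cor:hodge}).

\subsection{Motivation}

Our starting point is Snowden's paper \cite{Sn} on relative big polynomial rings, which has two questions in view. The first asks how far the uniformity behind Stillman's conjecture extends. The results of \cite{AH, ESS} show that many invariants take boundedly many values as the number of variables grows. Theorems~\ref{mainthm2} and~\ref{thm:betti} show that the exact distribution of such invariants is also governed by a finite amount of data.

The second asks for the structure of image closures of polynomial maps between spaces of tensors. Bik, Draisma, Eggermont and Snowden have since shown that the points of an image closure are limits of a uniform kind \cite{BDES2}, and that an irreducible $\GL$-variety is the image of the product of a finite dimensional variety and an affine space \cite{BDES3}. These parametrizations come with little control on their fibers, and so they do not allow one to count. Over a finite field, we show that every class is a signed sum of parametrized families with exactly known multiplicities (Theorem~\ref{thm:decomp}). Our proofs do not depend on the theorem of \cite{Sn}.

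We use two substantial results over finite fields: the noetherianity theorem of Blatter, Draisma and Rupniewski \cite{BDR}, and the theorem of Kaufman and Lovett \cite{KL} on biased polynomials. The second is not needed for Theorem~\ref{mainthm}. Our induction on polynomial functors is Draisma's \cite{Dr}, as adapted to finite fields in \cite{BDR}. Proposition~\ref{prop:embed} is a version of the embedding theorem of \cite{BDR}, and Proposition~\ref{prop:shift} is modeled on the shift theorem of \cite{BDES1}. Exact counts were known for special classes, such as reducible polynomials \cite{Ca, GVZ}, but we are not aware of an earlier general result.

\subsection{Open problems}

Our results leave several questions unanswered:
\begin{itemize}
\item How large must $n$ be in Theorem~\ref{mainthm}, and how many terms are needed, for the classes of bounded strength or partition rank? Our proof gives no bounds.
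\item What happens in Theorem~\ref{thm:rm} when $w$ is an accumulation point of the set of relative weights?
\item Theorem~\ref{thm:motivic} controls alternating sums of Hodge numbers. Is there a similar description of the individual Betti numbers?
\end{itemize}

\subsection{Outline}

We recall the basic facts about polynomial functors and classes in \S \ref{s:bg}, and prove the embedding lemma in \S \ref{s:embed}. The decomposition theorem, which implies Theorem~\ref{mainthm}, is in \S \ref{s:tower}. In \S \ref{s:random} we study random restrictions, and in \S \ref{s:main} we prove Theorem~\ref{mainthm2}. The applications are in \S \ref{s:app}, and characteristic~0 is treated in \S \ref{s:motivic}.

\section{Background on polynomial functors} \label{s:bg}

Until \S \ref{s:motivic}, the letters $A$, $V$ and $W$ denote finite dimensional $K$-vector spaces. Let $P$ be a functor from such spaces to finite dimensional $\bF_p$-vector spaces. For a linear map $f \colon V \to W$ and $x \in P(V)$, we write $f \cdot x$ for $P(f)(x)$. For $x \in P(V \oplus W)$, we write $x|_V$ for the image of $x$ under the projection to $V$. We regard $P(V)$ as a subspace of $P(V \oplus W)$.

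The \emph{cross effect} $\cross_j P(V_1, \ldots, V_j)$ consists of the elements of $P(V_1 \oplus \cdots \oplus V_j)$ that are killed by each of the $j$ projections that omit one summand. It is exact in $P$, and $P(V_1 \oplus \cdots \oplus V_j)$ is the direct sum of the cross effects of all subfamilies of $V_1, \ldots, V_j$ \cite{EM}. We call $P$ a \emph{polynomial functor} of degree $\le d$ if $\cross_{d+1} P=0$. This condition passes to subquotients, to finite direct sums, and to the \emph{shift} $\Sh_A P \colon V \mapsto P(A \oplus V)$. The direct sum decomposition has the following standard consequences, for $P$ of degree $\le d$:
\begin{itemize}
\item The dimension of $P(K^n)$ is $\sum_{j \le d} \binom{n}{j} \dim \cross_j P(K, \ldots, K)$, which is an integer-valued polynomial in $n$.
\item If $P(K^d)=0$ then $P=0$. Hence $P$ has finite length.
\item For $x \in P(V)$, the map $\Hom(V,W) \to P(W)$ given by $g \mapsto g \cdot x$ has vanishing $(d+1)$-fold differences. It is thus a polynomial map of degree $\le d$ over $\bF_p$.
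\end{itemize}

Suppose $P$ has degree exactly $d \ge 1$. Let $P^{\tp}(V)$ be the image of $\cross_d P(V, \ldots, V)$ under the addition map $V^{\oplus d} \to V$. This is a subfunctor of $P$ with $P^{\tp}(0)=0$. It is non-zero, since $P^{\tp}(V_1 \oplus \cdots \oplus V_d)$ contains $\cross_d P(V_1, \ldots, V_d)$. We define the \emph{complexity} of $P$ to be the pair consisting of $d$ and the length of $P^{\tp}$. Functors of degree~0, which are constant, have complexity $(0,0)$. We order complexities lexicographically.

\begin{proposition} \label{prop:complexity}
Suppose $P$ has positive degree, and let $R$ be a simple subfunctor of $P^{\tp}$. Then $\Sh_A P$ has the same complexity as $P$, while $P/R$ and $(\Sh_A P)/R$ have smaller complexity.
\end{proposition}

\begin{proof}
Let $d$ be the degree of $P$. Since $\cross_{d+1} P=0$, the inclusion $P \subset \Sh_A P$ is an isomorphism on $d$th cross effects. Thus $(\Sh_A P)^{\tp}=P^{\tp}$. By exactness of cross effects, each of the two quotients either has degree $<d$, or has degree $d$ and top part $P^{\tp}/R$.
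\end{proof}

A \emph{class} in $P$ is a subfunctor of the underlying set-valued functor. A \emph{morphism} of classes is a natural transformation of set-valued functors. Images and preimages of subclasses are subclasses, and a fiber product of classes is a class. A morphism is \emph{surjective} if it is surjective on every $V$. An \emph{open} subset of a class is the complement of a subclass. A \emph{constructible} subset is one that agrees, for $\dim V \gg 0$, with a finite Boolean combination of subclasses. A non-empty class is \emph{irreducible} if it is not a union of two proper subclasses.

\begin{theorem}[\cite{BDR}] \label{thm:noeth}
Every descending chain of classes in a polynomial functor stabilizes.
\end{theorem}

The functors in \cite{BDR} take values in $K$-vector spaces; the version above follows by embedding $P$ in $K \otimes_{\bF_p} P$. As usual, the theorem permits noetherian induction, and it implies that every class is a finite union of irreducible ones.

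We say that $x \in P(V)$ \emph{contains} $a \in P(A)$ if $a=f \cdot x$ for some $f \colon V \to A$. The elements of a class that contain a given element $a$ form an open subset, and this is the smallest open subset to which $a$ belongs.

\begin{proposition} \label{prop:surj}
Fix $a \in P(A)$. If $\dim V$ is sufficiently large and $x \in P(V)$ contains $a$, then $a=f \cdot x$ for a surjective map $f$.
\end{proposition}

\begin{proof}
The indicator function of $\{f \mid f \cdot x=a\}$ is a non-zero polynomial function on $\Hom(V,A)$ of degree at most $D=(p-1) \deg(P) \dim P(A)$. It is therefore non-zero on a proportion at least $2^{-D}$ of all maps. The proportion of maps that are not surjective is at most $q^{\dim A-\dim V}$.
\end{proof}

\section{An embedding lemma} \label{s:embed}

Let $X$ be a class in $P$ and let $a \in X(A)$. We put
\begin{displaymath}
X_a(V) = \{ x \in X(A \oplus V) \mid x|_A=a \}.
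\end{displaymath}
This is a non-empty class in $\Sh_A P$. If $b \in X_a(W)$ then $(X_a)_b=X_b$, where on the right $b$ is regarded as an element of $X(A \oplus W)$. The next result is a form of the embedding theorem of \cite{BDR}. We give a direct proof.

\begin{proposition} \label{prop:embed}
Let $R$ be a simple subfunctor of $P$ with $R(0)=0$, and suppose that $X \ne X+R$. Then there is an element $a \in X(A)$, for some $A$, such that the map $X_a \to (\Sh_A P)/R$ is injective.
\end{proposition}

Let $Y$ be the class $X+R$. By a \emph{multilinear covariant} of order $N \ge 0$ we mean a rule that assigns to each $y \in Y(V)$ a function $F_y \colon (V^*)^N \to \bF_p$, additive in each argument, such that
\begin{displaymath}
F_{f \cdot y}(\xi_1, \ldots, \xi_N) = F_y(\xi_1 \circ f, \ldots, \xi_N \circ f)
\end{displaymath}
for all linear maps $f$.

\begin{lemma}
There is a non-zero multilinear covariant that vanishes on $X$.
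\end{lemma}

\begin{proof}
Choose $y_0 \in Y(K^m) \setminus X(K^m)$. For $y \in Y(V)$, let $\varphi_y \colon \Hom(V,K^m) \to \bF_p$ be the indicator function of $\{g \mid g \cdot y=y_0\}$. These are polynomial functions of bounded degree. We have $\varphi_y=0$ for $y$ in $X$, while $\varphi_{y_0} \ne 0$. Let $N$ be the largest degree of a non-zero $\varphi_y$. The $N$-fold difference $\Delta_{g_1} \cdots \Delta_{g_N} \varphi_y$ is a constant, is additive in each $g_i$, and is non-zero for some $y$ and some $g_1, \ldots, g_N$. Each $g_i$ is a sum of maps $\xi e_j$, where $\xi \in V^*$ and $e_j$ is a standard basis vector. Thus, for suitable indices $j_1, \ldots, j_N$, the rule
\begin{displaymath}
F_y(\xi_1, \ldots, \xi_N) = \Delta_{\xi_1 e_{j_1}} \cdots \Delta_{\xi_N e_{j_N}} \varphi_y
\end{displaymath}
is non-zero. It is a covariant since $\varphi_{f \cdot y}(g)=\varphi_y(g \circ f)$.
\end{proof}

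\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Choose $F$ as in the lemma, with its order $N$ minimal. Let $S$ be a subset of $\{1, \ldots, N\}$. We say that a tuple $(\xi_1, \ldots, \xi_N)$ of functionals on $A \oplus V$ has \emph{type $S$} if $\xi_i \in V^*$ for $i \in S$ and $\xi_i \in A^*$ for $i \notin S$. Given $y \in Y(A)$ and $r \in R(V)$, regard $y$ and $y+r$ as elements of $Y(A \oplus V)$, and let $D^S(y,r)$ be the restriction of $F_{y+r}-F_y$ to tuples of type $S$. This construction is natural in $A$ and in $V$. We have $D^{\emptyset}=0$, since $R(0)=0$ implies $r|_A=0$.

Now let $y \in Y(W)$ and $r \in R(W)$ be defined on the same space. The element $y+r$ of $Y(W)$ is the image of the corresponding element of $Y(W \oplus W)$ under the addition map, and a functional $\xi$ pulls back along this map to $(\xi, \xi)$. Expanding by additivity, we obtain the identity
\begin{equation} \label{eq:expand}
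F_{y+r}-F_y = \sum_S D^S(y,r)
\end{equation}
of functions on $(W^*)^N$. If every $D^S$ were identically zero then $F$ would vanish on $X+R=Y$. We can therefore choose a set $S$ of minimal size such that $D^S$ is not identically zero. It is non-empty.

Choose $r_0 \in R(V_0)$ and functionals $\xi_i \in V_0^*$, for $i \in S$, so that $D^S(y,r_0)$ remains non-zero for some $y$ after these functionals are inserted. As a function of $y$ and the other arguments, this is a non-zero multilinear covariant of order $N-|S|<N$. By minimality, it does not vanish on $X$. Hence there is $a \in X(A)$ with $D^S(a,r_0) \ne 0$.

Let $x \in Y(A \oplus V)$ satisfy $x|_A=a$, and let $r \in R(V)$. We claim that
\begin{equation} \label{eq:linear}
F_{x+r}-F_x = D^S(a,r) \quad \text{on tuples of type $S$.}
\end{equation}
To see this, evaluate \eqref{eq:expand}, with $W=A \oplus V$ and $y=x$, on a tuple of type $S$, and consider the term indexed by a set $S'$. As $r$ comes from $V$, naturality shows that the functionals indexed by $S'$ enter only through their restrictions to $V$. The term therefore vanishes unless $S' \subset S$. By the minimality of $S$, only $S'=S$ remains. In this term the other functionals come from $A^*$, so naturality allows us to replace $x$ by $x|_A=a$. This proves \eqref{eq:linear}.

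Applying \eqref{eq:linear} with $x=a+r'$, where $r' \in R(V)$, shows that $D^S(a,r'+r)=D^S(a,r')+D^S(a,r)$. Thus the elements $r$ with $D^S(a,r)=0$ form a subfunctor of $R$. It does not contain $r_0$, so it is zero. Finally, suppose that $x$ and $x+r$ both belong to $X_a(V)$. Then the left side of \eqref{eq:linear} vanishes, and so $r=0$.
\end{proof}

\section{A decomposition theorem} \label{s:tower}

We define \emph{towers} inductively. A class with one element in each dimension is a tower. Suppose $T \to T'$ is a morphism of classes with $T'$ a tower, and a polynomial functor $R$ with $R(0)=0$ acts naturally on $T$, in such a way that every fiber of $T(V) \to T'(V)$ is a single free orbit of $R(V)$. Then $T$ is a tower. For a tower $T$, we have $|T(K^n)|=p^{t(n)}$ for an integer-valued polynomial $t$.

A map of non-empty finite sets is \emph{balanced} if all of its fibers have the same size.

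\begin{proposition} \label{prop:amalg}
If $T$ is a tower then $T(V \oplus W) \to T(V) \times T(W)$ is balanced. In particular, $T$ is irreducible.
\end{proposition}

\begin{proof}
Let $T \to T'$ and $R$ be as in the definition, and fix $(x,y) \in T(V) \times T(W)$. By induction, the number of $z' \in T'(V \oplus W)$ that restrict to the images of $x$ and $y$ is independent of $(x,y)$. The homomorphism $R(V \oplus W) \to R(V) \oplus R(W)$ is surjective, since $R(0)=0$. Thus the lifts of such a $z'$ that restrict to $x$ and $y$ form a free orbit of its kernel. This proves the first statement. It follows that any two elements of $T$ are contained in a third, which gives the second.
\end{proof}

\begin{proposition} \label{prop:shift}
Let $X$ be a non-empty class in $P$.
\begin{enumerate}
\item There is an element $a$ of $X$ such that $X_a$ is a tower.
\item Suppose $P$ has positive degree and $X \ne X+R$ for a simple subfunctor $R$ of $P^{\tp}$. Then $a$ can be chosen so that, in addition, $X_a$ is isomorphic to a class in a functor of smaller complexity than $P$.
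\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the complexity of $P$. If $P$ is constant then $X_a$ is a point for every $a$. Otherwise, let $R$ be a simple subfunctor of $P^{\tp}$.

Suppose $X \ne X+R$. By Propositions~\ref{prop:embed} and~\ref{prop:complexity}, some $X_b$ is isomorphic to a class in a functor $P'$ of smaller complexity. By induction, there is an element $a$ of $X_b$ such that $(X_b)_a=X_a$ is a tower. It is isomorphic to a class in a shift of $P'$. This proves (a) and (b) in this case.

Suppose $X=X+R$. Then $X$ is the preimage of a class $X'$ in $P/R$. By induction, $X'_{a'}$ is a tower for some $a' \in X'(A)$. Let $a \in X(A)$ lift $a'$. The map $X_a \to X'_{a'}$ is surjective, because any lift of an element of $X'_{a'}(V)$ can be corrected by an element of $R(A)$ so that it restricts to $a$. Its fibers are the free orbits of $\ker(R(A \oplus V) \to R(A))$. This kernel is a polynomial functor of $V$ that vanishes at $V=0$, and so $X_a$ is a tower.
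\end{proof}

We now come to the observation that makes counting possible.

\begin{lemma}[Key Lemma] \label{lem:key}
Let $a \in X(A)$ be such that $T=X_a$ is a tower. Put $m=\dim A$ and write $|T(K^n)|=p^{t(n)}$. Let $\alpha \colon T \to X$ be the morphism that takes $y \in T(V) \subset X(A \oplus V)$ to $y|_V$. There is a positive integer $c$ such that, for $n=\dim V \gg 0$, every $x \in X(V)$ that contains $a$ satisfies
\begin{displaymath}
|\alpha^{-1}(x)| = c \, p^{t(n)-t(m)-t(n-m)}.
\end{displaymath}
\end{lemma}

\begin{proof}
Let $C=\{u \in T(A) \mid \alpha(u)=a\}$ and $c=|C|$. The image of $a$ under the diagonal map $A \to A \oplus A$ belongs to $C$, so $c>0$.

By Proposition~\ref{prop:surj}, we can write $V=A_0 \oplus V'$, where $A_0$ is a copy of $A$ and $x|_{A_0}=a$. The fiber $\alpha^{-1}(x)$ consists of the elements $y \in X(A \oplus A_0 \oplus V')$ such that
\begin{displaymath}
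y|_A=a \qquad \text{and} \qquad y|_{A_0 \oplus V'}=x.
\end{displaymath}
Every such $y$ also satisfies $y|_{A_0}=a$. We now take $A_0$, and not $A$, as the distinguished summand in the definition of $X_a$. Then $x$ becomes an element of $T(V')$, and $y$ becomes an element of $T(A \oplus V')$. The two conditions say exactly that the image of $y$ in $T(A) \times T(V')$ lies in $C \times \{x\}$. By Proposition~\ref{prop:amalg}, each point of this product has $p^{t(n)-t(m)-t(n-m)}$ preimages.
\end{proof}

\begin{example}
Let $X(V) \subset V^{\otimes 3}$ consist of the tensors $\ell \otimes M$, with $\ell \in V$ and $M \in V^{\otimes 2}$. Take $A=Ke$ and $a=e \otimes e \otimes e$. An element of $T(V)$ can be written uniquely as
\begin{displaymath}
(e+\ell) \otimes (e \otimes e+e \otimes u+v \otimes e+M)
\end{displaymath}
with $\ell, u, v \in V$ and $M \in V^{\otimes 2}$, and $\alpha$ takes it to $\ell \otimes M$. Here $p^{t(n)}=q^{n^2+3n}$ and $c=(q-1)q^2$. The lemma says that each non-zero element of $X(V)$ has $(q-1)q^{2n}$ preimages, as one also sees directly.
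\end{example}

\begin{theorem} \label{thm:decomp}
For every class $X$ there are finitely many towers $T_i$, morphisms $\psi_i \colon T_i \to X$ and exponential polynomials $e_i$ such that
\begin{displaymath}
1_X = \sum_i e_i(n) \, (\psi_i)_* 1_{T_i}
\end{displaymath}
as functions on $X(V)$, for all $V$ of sufficiently large dimension $n$.
\end{theorem}

\begin{proof}
Call a class \emph{good} if it admits such an expression. This depends only on its isomorphism type. If $Y$ is good and $\psi \colon Y \to X$ is a morphism then $\psi_* 1_Y$ has an expression of the required form. We show that every class $X$ in $P$ is good, by induction on the complexity of $P$ and, for fixed $P$, by noetherian induction on $X$. The empty class is good. If $P$ is constant then $X$ is a finite disjoint union of points, and so is good. Otherwise, let $R$ be a simple subfunctor of $P^{\tp}$.

Suppose $X=X+R$, and let $X'$ be the image of $X$ in $P/R$. Then $X'$ is good, by means of some morphisms $T'_i \to X'$. The fiber product $T_i=T'_i \times_{X'} X$ is a tower, since the fibers of $T_i \to T'_i$ are free orbits of $R$. Pulling the expression for $1_{X'}$ back to $X$ gives an expression for $1_X$ in terms of the $T_i$.

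Suppose $X \ne X+R$. Choose $a$ as in Proposition~\ref{prop:shift}(b), and let $\alpha \colon T \to X$ be as in Lemma~\ref{lem:key}. Let $X_1$ be the class of elements of $X$ that do not contain $a$. It is a proper subclass of $X$, and so is good. The class $Z=\alpha^{-1}(X_1)$ is a subclass of $T$, and is thus isomorphic to a class in a functor of smaller complexity. Hence it too is good. The key lemma gives
\begin{displaymath}
1_X = 1_{X_1} + c^{-1} p^{t(m)+t(n-m)-t(n)} \, (\alpha_* 1_T - \alpha_* 1_Z)
\end{displaymath}
for $n \gg 0$, and so $X$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Summing the identity of Theorem~\ref{thm:decomp} over $X(K^n)$, we find $|X(K^n)|=\sum_i e_i(n) |T_i(K^n)|$ for $n \gg 0$. The right side is an exponential polynomial.
\end{proof}

\section{A result on random restrictions} \label{s:random}

Fix a vector space $W$. For a class $X$ and $x \in X(V)$, let $\mu_x$ be the distribution of $g \cdot x \in X(W)$, where $g \in \Hom(V,W)$ is uniformly random. We measure distances between distributions in total variation. In this section we prove:

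\begin{proposition} \label{prop:limit}
Let $X$ be an irreducible class. There is a probability distribution $\mu_X$ on $X(W)$, with values in $\bZ[1/p]$, with the following property: for every $\epsilon>0$, there is a non-empty open subset of $X$ on which $\| \mu_x-\mu_X \|<\epsilon$.
\end{proposition}

The distribution $\mu_X$ is unique, since any two non-empty open subsets of $X$ meet. The proof is the regularization argument of Green and Tao \cite{GT}, carried out on a class instead of on a single tuple of polynomials. It relies on the following theorem. The \emph{bias} of an $\bF_p$-valued function $\varphi$ is the absolute value of the average of $\exp(2 \pi i \varphi/p)$.

\begin{theorem}[\cite{KL}] \label{thm:kl}
Given $p$, $j \ge 1$ and $\delta>0$, there is an integer $s$ such that every polynomial function of degree $\le j$ and bias $\ge \delta$ on a finite dimensional $\bF_p$-vector space is a function of $s$ polynomial functions of degree $\le j-1$.
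\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Suppose $X$ is a class in $P$. Let $\cP_j(V)$ be the space of polynomial functions $\Hom(V,W) \to \bF_p$ of degree $\le j$ that vanish at~0. This is a polynomial functor of $V$. A \emph{presentation} of $X$ consists of positive integers $j_1, \ldots, j_r$ and a map $\Gamma \colon \bF_p^r \to P(W)$ with the following property: for every $V$ and every $x \in X(V)$, there are $\varphi_i \in \cP_{j_i}(V)$ such that
\begin{equation} \label{eq:pres}
g \cdot x = \Gamma(\varphi_1(g), \ldots, \varphi_r(g)) \quad \text{for all $g \in \Hom(V,W)$.}
\end{equation}
Since $X$ is irreducible, the element $0 \cdot x$ of $P(W)$ does not depend on $x$. The coordinates of $g \cdot x-0 \cdot x$ therefore give a presentation. We compare two presentations by looking at the largest integer that occurs a different number of times in their lists of degrees. This order is well-founded, and we fix a minimal presentation.

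The tuples $(x, \varphi_1, \ldots, \varphi_r)$ satisfying \eqref{eq:pres} form a class that surjects onto $X$. By Theorem~\ref{thm:noeth}, it has a minimal subclass $Y$ that surjects onto $X$. Every proper subclass of $Y$ has proper image in $X$, and it follows that $Y$ is irreducible.

Let $\lambda \in \bF_p^r$ be non-zero. Among the indices $i$ with $\lambda_i \ne 0$, choose one, $i_0$, for which $j=j_{i_0}$ is largest. Let $Y_{\lambda,s}$ be the subclass of $Y$ on which $\sum_i \lambda_i \varphi_i$ is a function of $s$ elements of $\cP_{j-1}(V)$. We claim that $Y_{\lambda,s} \ne Y$. Indeed, $Y_{\lambda,s}$ is a finite union of subclasses, one for each function $\bF_p^s \to \bF_p$. If it were all of $Y$ then, by irreducibility, a single function would work for every element of $Y$. Solving for $\varphi_{i_0}$, we would obtain a presentation in which one entry $j$ is replaced by $s$ entries $j-1$, or is deleted if $j=1$. This contradicts minimality.

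Given $\delta>0$, choose $s$ so that Theorem~\ref{thm:kl} applies in each of the degrees $j_i$. The images of the finitely many $Y_{\lambda,s}$ are proper subclasses of $X$, so the complement of their union is a non-empty open set. Let $x$ belong to it, and let $(x, \varphi_1, \ldots, \varphi_r)$ be a lift of $x$ to $Y$. Every non-trivial linear combination of the $\varphi_i$ has bias $<\delta$. By Fourier inversion, $(\varphi_1(g), \ldots, \varphi_r(g))$ takes each value with probability within $\delta$ of $p^{-r}$. We can therefore take $\mu_X$ to be the image under $\Gamma$ of the uniform distribution. It is supported on $X(W)$, being a limit of distributions $\mu_x$.
\end{proof}

\begin{corollary} \label{cor:balanced}
Let $\psi \colon T \to T'$ be a surjective morphism of towers. Then $T(W) \to T'(W)$ is balanced for every $W$.
\end{corollary}

\begin{proof}
We first show that $\mu_T$ is uniform. Given $\epsilon>0$, there is $a \in T(A)$, with $A \ne 0$, such that $\| \mu_x-\mu_T \|<\epsilon$ whenever $x$ contains $a$. Let $x$ be uniformly random in $T(A^{\oplus N})$. By Proposition~\ref{prop:amalg}, its restrictions to the $N$ summands are independent and uniform. Thus $x$ contains $a$ with probability tending to~1 as $N \to \infty$. The same proposition shows that $g \cdot x$ is uniform for every fixed surjection $g \colon A^{\oplus N} \to W$. As the proportion of surjections tends to~1, the average of $\mu_x$ tends to the uniform distribution. Hence $\mu_T$ is within $\epsilon$ of the uniform distribution, for every $\epsilon$. The same applies to $T'$.

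Since $\psi$ is surjective, the preimage of a non-empty open set is non-empty. As $T$ is irreducible, we can thus find elements $x$ of $T$ for which $\mu_x$ and $\mu_{\psi(x)}$ are both arbitrarily close to uniform. But $\psi$ carries $\mu_x$ to $\mu_{\psi(x)}$. It therefore carries the uniform distribution to the uniform distribution.
\end{proof}

\section{Proof of the relative theorem} \label{s:main}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
By linearity, and after replacing $Y$ with a subclass, it is enough to show that $\nu=\psi_* 1_Y$ is constructible. The restriction of $\nu$ to a subclass $X_1$ of $X$ is the corresponding function for $\psi^{-1}(X_1) \to X_1$. By noetherian induction, it thus suffices to show that if $X$ is non-empty then $\nu$ agrees with an element of $\cE$ on some non-empty open subset of $X$, in all large dimensions.

Choose $a \in X(A)$ such that $T=X_a$ is a tower, and let $\alpha \colon T \to X$ be as in Lemma~\ref{lem:key}. The function $\nu \circ \alpha$ gives the sizes of the fibers of $T \times_X Y \to T$. Applying Theorem~\ref{thm:decomp} to $T \times_X Y$, we obtain
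\begin{displaymath}
\nu \circ \alpha = \sum_i e_i(n) \, (\psi_i)_* 1_{T_i}
\end{displaymath}
for $n \gg 0$, where the $\psi_i \colon T_i \to T$ are morphisms of towers. If $\psi_i$ is surjective then, by Corollary~\ref{cor:balanced}, the function $(\psi_i)_* 1_{T_i}$ has the constant value $|T_i(K^n)|/|T(K^n)|$, which is an element of $\cE$. Since $T$ is irreducible, there is an element $b \in T(W)$ that lies in the image of none of the remaining $\psi_i$. Consequently, there is $e \in \cE$ such that $\nu(\alpha(y))=e(n)$ for every $y \in T(V)$ that contains $b$, provided $n=\dim V \gg 0$.

Now regard $b$ as an element of $X(A \oplus W)$, and suppose that $x \in X(V)$ contains it. Write $b=(f_1,f_2) \cdot x$, with $f_1 \colon V \to A$ and $f_2 \colon V \to W$, and put $y=(f_1, \id_V) \cdot x$. Then $y|_A=a$, so $y \in T(V)$. Moreover, $\alpha(y)=x$, and the map $T(V) \to T(W)$ induced by $f_2$ takes $y$ to $b$. Thus $\nu(x)=e(n)$ on the non-empty open set of elements of $X$ that contain $b$.
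\end{proof}

We obtain a version of Chevalley's theorem over finite fields.

\begin{corollary} \label{cor:chevalley}
The image of a constructible set under a morphism of classes is constructible.
\end{corollary}

\begin{proof}
The image of a constructible set $S$ under $\psi$ is the support of the constructible function $\psi_* 1_S$. We can partition the target into finitely many constructible sets on each of which this function is given by a single exponential polynomial. An exponential polynomial is either identically zero, or has a dominant term and so is non-zero for all large $n$. The support is thus a union of parts of the partition, in all large dimensions.
\end{proof}

\section{Betti tables and Reed--Muller codes} \label{s:app}

Consider a condition on a tuple of forms of fixed degrees in $K[x_1, \ldots, x_n]$. We call it \emph{first-order} if it is given by a single formula, independent of $n$, built from polynomial identities over $K$ using Boolean connectives and quantifiers over forms of specified degrees (including degree~0).

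\begin{proposition} \label{prop:fo}
The number of tuples satisfying a first-order condition is an exponential polynomial in $n$, for $n \gg 0$.
\end{proposition}

\begin{proof}
A polynomial identity among forms is preserved by linear substitutions, and so defines a class. By Corollary~\ref{cor:chevalley} and induction on the formula, a first-order condition defines a constructible set. Its indicator function is an integer linear combination of indicator functions of classes, and Theorem~\ref{mainthm} applies to each of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Put $S=K[x_1, \ldots, x_n]$. As $n$ varies, only finitely many Betti tables occur for the quotients $S/I$, with $I$ generated by forms of degrees $d_1, \ldots, d_r$ \cite{AH, ESS}. We may assume that $\beta$ is one of them. Let $D$ bound the degrees of the generators of all the free modules recorded in these tables. Then $S/I$ has Betti table $\beta$ if and only if there is a complex $F_{\bullet}$ of graded free modules, with ranks and twists given by $\beta$, such that:
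\begin{enumerate}
\item the differentials have entries in $(x_1, \ldots, x_n)$;
\item the image of $F_1 \to F_0=S$ is $I$;
\item $H_i(F_{\bullet})$ vanishes in degrees $\le D$ for all $i>0$.
\end{enumerate}
Indeed, such a complex agrees with the minimal resolution in degrees $\le D$, and $S/I$ has no Betti numbers in higher degrees. The existence of such a complex is a first-order condition, so Proposition~\ref{prop:fo} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rm}]
Let $P(V)$ be the space of polynomial functions $V^* \to K$ of degree $\le d$. By Theorem~\ref{mainthm}, it suffices to show that $\{f \mid \wt(f) \le w\}$ is a constructible subset of $P$. By noetherian induction, it is enough to show that every non-empty class $X$ in $P$ has a non-empty open subset on which $\wt(f)-w$ has constant sign. We may assume $X$ is irreducible, by removing all but one of its components.

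Take $W=K$ in \S \ref{s:random}, so that $\Hom(V,W)=V^*$. For $g \in V^*$, the value $f(g)$ is the value at~1 of the function $g \cdot f \in P(K)$. Hence $\wt(f)=\mu_f(\Omega)$, where $\Omega$ is the set of elements of $X(K)$ that do not vanish at~1. By Proposition~\ref{prop:limit}, the number $w_0=\mu_X(\Omega)$ lies in $\bZ[1/p]$, and so it differs from $w$. The same proposition gives a non-empty open set on which $|\wt(f)-w_0|<|w-w_0|$, as required.
\end{proof}

\begin{remark}
Suppose $w$ is not an accumulation point of the set of all relative weights in degree $\le d$. Applying the theorem at nearby points on either side of $w$ shows that the number of codewords of relative weight exactly $w$ is eventually an exponential polynomial. The role of $\bZ[1/p]$ in this setting was found by Lovett \cite{Lov}, who showed that relative weights cannot accumulate anywhere else.
\end{remark}

\section{Classes in the Grothendieck ring} \label{s:motivic}

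We now work over an algebraically closed field $k$ of characteristic~0. In this section, a polynomial functor $P$ is a finite direct sum of Schur functors. We regard a $\GL$-variety as a collection of closed subvarieties $X(V) \subset P(V)$ that is preserved by linear maps; this is equivalent to the definition in \cite{BDES1}. If $P$ has degree $d$, its \emph{complexity} is now the pair consisting of $d$ and $d!$ times the coefficient of $n^d$ in $\dim P(k^n)$. For a function $h$ on $X(A)$, put
\begin{displaymath}
X_h(V) = \{ x \in X(A \oplus V) \mid h(x|_A) \ne 0 \}.
\end{displaymath}
We use three known results.
\begin{itemize}
\item Descending chains of closed $\GL$-subvarieties stabilize \cite{Dr}.
\item Suppose $d \ge 1$ and $R$ is an irreducible summand of $P$ of degree $d$. Either $X=X' \times R$ for a $\GL$-variety $X'$ in $P/R$, or there is $h \ne 0$ such that $X_h$ embeds in $(\Sh_A P)/R$. This is the embedding theorem \cite{Dr}, \cite[\S 4]{BDES1}.
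\item If $X$ is non-empty then there are $h \ne 0$ and a natural isomorphism $X_h(V) \cong B \times Q(V)$, where $B=X_h(0)$ is an affine variety and $Q$ is a polynomial functor with $Q(0)=0$. This is the shift theorem \cite[\S 5]{BDES1}.
\end{itemize}
In the second case of the embedding theorem, we can apply the shift theorem to the resulting $X_h$. We obtain an isomorphism as in the shift theorem for $X$, and a comparison of dimensions shows that $Q$ then has smaller complexity than $P$.

For a variety $S$, let $\cM_S$ be the completion of $K_0(\mathrm{Var}_S)[\bL^{-1}]$ with respect to the filtration whose $j$th step is spanned by the elements $[Y \to S] \bL^{-i}$ for which all fibers have dimension $\le i-j$; see \cite{Loo} for background. We write $\cM$ when $S$ is a point. A morphism $f$ induces continuous maps $f^*$ and $f_!$, which satisfy the projection formula. A finite stratification of $S$ decomposes $\cM_S$ as a product. Thus equality and invertibility can be checked on an open cover. If $C$ is an open subset of $S \times \bA^N$ that meets every fiber then $[C \to S]$ is a unit: it equals $\bL^N(1-\epsilon)$ with $\epsilon$ in the first step of the filtration.

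Theorem~\ref{thm:motivic} follows from the next result by pushing forward to a point.

\begin{proposition}
For every $\GL$-variety $X$ there are finitely many $c_i \in \cM_{X(0)}$ and integer-valued polynomials $h_i$ such that $[X(k^n) \to X(0)]=\sum_i c_i \bL^{h_i(n)}$ for $n \gg 0$.
\end{proposition}

\begin{proof}
We use induction on the complexity of $P$, and then noetherian induction on $X$. The result is clear if $P$ is constant or $X$ is empty. If $X=X' \times R$, we multiply the formula for $X'$ by $\bL^{\dim R(k^n)}$. We may therefore assume that $X_h \cong B \times Q$, where $h$ is a non-zero function on $X(A)$ and $Q$ has smaller complexity than $P$. Put
\begin{displaymath}
m=\dim A, \qquad t(n)=\dim Q(k^n), \qquad e(n)=t(n)-t(m)-t(n-m).
\end{displaymath}
Define $\alpha \colon X_h(V) \to X(V)$ by $\alpha(y)=y|_V$. Let $C \subset X_h(A)=B \times Q(A)$ be the open set on which $h \circ \alpha$ does not vanish. It meets the fiber over each $b \in B$, since it contains the image of $b$ under the diagonal map. Thus $\gamma=[C \to B]$ is a unit of $\cM_B$.

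Let $X_1(V)$ consist of the $x \in X(V)$ with $h(f \cdot x)=0$ for all $f \colon V \to A$. This is a proper $\GL$-subvariety of $X$. Its preimage $Z=\alpha^{-1}(X_1)$, with the reduced structure, is a closed $\GL$-subvariety of $B \times Q$. The proposition holds for both $X_1$ and $Z$, by induction. Fix $V$ of dimension $n \ge m$, and put
\begin{displaymath}
U=X(V) \setminus X_1(V), \qquad T=X_h(V) \setminus Z(V).
\end{displaymath}
We have maps $\alpha \colon T \to U$ and $\beta \colon T \to B$. Let $\tau=[T \to U] \in \cM_U$. We claim that $\tau$ is a unit and that
\begin{equation} \label{eq:motkey}
\alpha^* \tau = \bL^{e(n)} \beta^* \gamma.
\end{equation}

Surjections are dense in $\Hom(V,A)$. Hence $U$ is covered by the open sets $U_0=\{x \mid h(x|_{A_0}) \ne 0\}$ attached to decompositions $V=A_0 \oplus V'$, with $A_0$ a copy of $A$. Taking $A_0$ as the distinguished summand identifies $U_0$ with $B \times Q(V')$, and $\alpha^{-1}(U_0)$ with the set of points of $B \times Q(A \oplus V')$ whose image in $B \times Q(A)$ lies in $C$. The linear map $Q(A \oplus V') \to Q(A) \oplus Q(V')$ is surjective, with kernel of dimension $e(n)$. Therefore $\alpha^{-1}(U_0) \cong (U_0 \times_B C) \times \bA^{e(n)}$ over $U_0$, and so $\tau$ is a unit.

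To prove \eqref{eq:motkey}, let $A_1$ and $A_2$ be copies of $A$, and let $Y$ be the variety of $y \in X(A_1 \oplus A_2 \oplus V)$ such that $h(y|_{A_1}) \ne 0$, $h(y|_{A_2}) \ne 0$ and $y|_V \in U$. We map $Y$ to $T$ by discarding $A_2$, and compute $[Y \to T]$ in two ways. Taking $A_1$ as the distinguished summand, the argument just given shows that
\begin{displaymath}
[Y \to T] = \bL^{e(n+m)} \beta^* \gamma.
\end{displaymath}
Next, consider the map $Y \to T \times_U T$ obtained by discarding $A_2$ or $A_1$. Over $U_0$, with $A_0$ as the distinguished summand, it is a base change of the linear map
\begin{displaymath}
Q(A_1 \oplus A_2 \oplus V') \to Q(A_1 \oplus V') \times_{Q(V')} Q(A_2 \oplus V').
\end{displaymath}
This map is surjective, and its kernel has dimension $t(n+m)-2t(n)+t(n-m)=e(n+m)-e(n)$. Thus
\begin{displaymath}
[Y \to T] = \bL^{e(n+m)-e(n)} \alpha^* \tau.
\end{displaymath}
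Comparing the two expressions proves \eqref{eq:motkey}.

By the projection formula, $1=\alpha_! \alpha^*(\tau^{-1})=\bL^{-e(n)} \alpha_! \beta^* (\gamma^{-1})$ in $\cM_U$. We push this forward to $X(0)$. The map $T \to X(0)$ also factors through $\beta$ and the natural map $\pi \colon B \to X(0)$, so we obtain
\begin{displaymath}
[U \to X(0)] = \bL^{-e(n)} \, \pi_! \Big( \big( \bL^{t(n)}-[Z(V) \to B] \big) \gamma^{-1} \Big).
\end{displaymath}
Since $\gamma$ is independent of $n$, the result for $Z$ shows that the right side has the required form. Adding the formula for $X_1$ completes the proof.
\end{proof}

\begin{corollary} \label{cor:hodge}
Let $X$ be a $\GL$-variety over $\bC$. There are rational functions $r_1, \ldots, r_s \in \bQ(u,v)$ and integer-valued polynomials $h_1, \ldots, h_s$ such that the Hodge--Deligne polynomial of $X(\bC^n)$ is $\sum_{i=1}^s r_i(u,v) \, (uv)^{h_i(n)}$ for $n \gg 0$.
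\end{corollary}

\begin{proof}
The Hodge--Deligne polynomial extends to a ring homomorphism from $\cM$ to the completion of $\bZ[u^{\pm 1}, v^{\pm 1}]$ in which total degrees tend to $-\infty$. This ring is a domain, and $\bL$ maps to $uv$. Theorem~\ref{thm:motivic} gives the stated formula with the $r_i$ in this domain. We may assume that the $h_i$ are distinct and vanish at~0, and we order them so that each $h_{i+1}-h_i$ is eventually strictly increasing. For large $n_0$, the determinant of the $s \times s$ matrix with entries $(uv)^{h_i(n_0+j)}$ is non-zero, since by the rearrangement inequality its diagonal term has larger degree than all the others. Cramer's rule now expresses each $r_i$ as a $\bQ(uv)$-linear combination of the Hodge--Deligne polynomials of $X(\bC^{n_0+1}), \ldots, X(\bC^{n_0+s})$.
\end{proof}

\end{document}
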